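# Girard quantales from nilpotent endomorphisms: a short proof of the Egger–Kruml theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egger and Kruml proved that every complete lattice $S$ is the lattice of right-sided elements of a Girard quantale. They first construct a Girard couple on $S\otimes S^{\mathrm{op}}$ and then build the quantale from it. We obtain such a quantale in one step, by calling two endomorphisms of $S$ orthogonal when their composite is nilpotent. Two short formulas give its one-sided elements, the Girard couple, and the factorization of the couple through the quantale. The proofs use only elementary facts about Galois connections.

## 1. Introduction

### Definitions

A *quantale* is a complete lattice with an associative product that preserves joins in each variable. Homomorphisms preserve joins and products. They are *strong* if they also preserve the top element $1$. The *right-sided* and *left-sided* elements of a quantale $P$ form the complete lattices
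$$R(P)=\{r: r1\le r\},\qquad L(P)=\{l:1l\le l\}.$$
If $P$ has a unit, then $R(P)=\{p1:p\in P\}$ and $L(P)=\{1p:p\in P\}$.

A *couple* $\phi:C\to Q$ consists of two quantales, a $Q$-bimodule structure on $C$, and a bimodule map $\phi$ such that
$$\phi(c_1)c_2=c_1c_2=c_1\phi(c_2).$$
Actions and bimodule maps are required to preserve joins. The couple is *strong* if $\phi(1)=1$.

An element $d\in C$ is *cyclic* if $ac\le d\iff ca\le d$ for all $a\in Q$ and $c\in C$. It then defines a Galois connection between $Q$ and $C$ by
$$c\le a^\circ\iff ac\le d\iff a\le c^\circ .$$
It is *dualizing* if $a^{\circ\circ}=a$ and $c^{\circ\circ}=c$ for all $a$ and $c$. A couple with a cyclic dualizing element is a *Girard couple*. A quantale $G$ is a *Girard quantale* if $\mathrm{id}:G\to G$ is a Girard couple.

For a complete lattice $S$, let $\mathcal Q(S)$ be the quantale of join-preserving maps $S\to S$, with composition and pointwise joins. Write $a_*$ for the right adjoint of $a\in\mathcal Q(S)$, and $y'$ for $y\in S$ regarded as an element of $S^{\mathrm{op}}$. For $x,y\in S$, define $[x,y]\in\mathcal Q(S)$ by
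$$[x,y]\,(z)=\begin{cases}0&\text{if }z\le y,\\ x&\text{otherwise.}\end{cases}$$
This is the map $\rho_x\lambda_y$ of [2].

### The theorem

**Theorem 1** (Egger–Kruml [2, Theorems 10 and 15, Corollary 16]). *Let $S$ be any complete lattice, and let $Q=\mathcal Q(S)$.*

**(a)** *There is a Girard quantale $G$ with $R(G)\cong S$ and $L(G)\cong S^{\mathrm{op}}$.*

**(b)** *The sup-lattice tensor product $C=S\otimes S^{\mathrm{op}}$ is a quantale with*
$$(x\otimes y')(u\otimes v')=\begin{cases}0&\text{if }u\le y,\\ x\otimes v'&\text{otherwise.}\end{cases}$$
*The actions $a(x\otimes y')=a(x)\otimes y'$ and $(x\otimes y')a=x\otimes a_*(y)'$, together with $\phi(x\otimes y')=[x,y]$, define a strong Girard couple $\phi:C\to Q$. It has the cyclic dualizing element $d=\bigvee_x x\otimes x'$.*

**(c)** *We have $\phi=\alpha\gamma$ for strong homomorphisms $\gamma:C\to G$ and $\alpha:G\to Q$. When $G$ acts on $C$ through $\alpha$, the map $\gamma$ is a couple. The two maps restrict to isomorphisms $R(C)\cong R(G)\cong R(Q)$ and $L(C)\cong L(G)\cong L(Q)$.*

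### Previous work

The only earlier proof I know is the original one [2]. It has four stages.

1. Define the product on generators of $S\otimes S^{\mathrm{op}}$, and verify the quantale and couple axioms.
2. Prove that $d$ is cyclic and dualizing. This uses the Joyal–Tierney duality $S\otimes S^{\mathrm{op}}\cong\mathcal Q(S)^{\mathrm{op}}$ [6] and a decomposition of every endomorphism as a meet of special ones.
3. Following Rosenthal [9], make the pairs $(a,c)$ with $\phi(c)\le a$ into a Girard quantale, with product $(a_1a_2,\ a_1c_2\vee c_1a_2)$.
4. Transfer to this quantale the known description [8] of the one-sided elements of $\mathcal Q(S)$.

Two more obvious candidates for $G$ fail in general. The quantale $\mathcal Q(S)$ is Girard only when $S$ is completely distributive [2, 7]. De Lacroix and Santocanale [1] showed that its subquantale of tight maps always has a well-behaved negation. However, that subquantale has a unit, as every Girard quantale must, only when $S$ is completely distributive.

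### What is new

We take $G$ to be **the phase quantale of the monoid $\mathcal Q(S)$ with respect to its nilpotent elements**. Part (a) then needs none of the four stages above. Its complete proof is Sections 2 and 3.

The couple is found afterwards inside $G$: the quantale $C$ is an ideal of $G$, and $Q$ is a quotient of $G$. Thus the algebraic axioms are inherited, and the factorization is an inclusion followed by a quotient map. The duality between $C$ and $Q$ is derived along the way (Section 4).

Phase quantales are due to Girard [3] and, in the noncommutative case, Yetter [10]. Nilpotency as an orthogonality relation comes from Girard's geometry of interaction [4], where it is used for Hilbert space operators. Recovering a lattice from annihilators in a semigroup goes back to Janowitz [5]. The contribution here is the choice of $G$ and the resulting proof.

Egger and Kruml also state the factorization for arbitrary Girard couples. Section 5 proves that version by the same method, although Theorem 1 does not need it. Their operator-algebraic examples are independent of these results and are not treated here.

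## 2. Phase quantales

We recall the standard construction, with its proof. Let $M$ be a monoid with unit $e$, and let $D\subseteq M$ satisfy
$$fg\in D\iff gf\in D.$$
For $X\subseteq M$ put
$$X^\perp=\{g\in M: gf\in D\text{ for all }f\in X\},\qquad \overline X=X^{\perp\perp}.$$
As for any symmetric relation, $X\mapsto\overline X$ is a closure operator, every $X^\perp$ is closed, and $\overline X^{\,\perp}=X^\perp$. The closed sets form a complete lattice $G$, in which joins are closures of unions. On this lattice, $\perp$ is an order-reversing involution.

**Lemma 2.** *With the product $X\cdot Y=\overline{XY}$, the lattice $G$ is a unital Girard quantale. Closure is a quantale homomorphism from the powerset of $M$ onto $G$.*

*Proof.* For any $X,Y\subseteq M$,
$$g\in(XY)^\perp\iff Yg\subseteq X^\perp\iff gX\subseteq Y^\perp .$$
So $(XY)^\perp$ is unchanged when $X$ or $Y$ is replaced by its closure, and hence $\overline X\cdot\overline Y=\overline{XY}$. Closure also takes unions to joins. Therefore $G$ inherits associativity, distributivity and a unit from the powerset of $M$.

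The set $D=\{e\}^\perp$ is closed. For $X,Y\in G$ we thus have
$$X\cdot Y\subseteq D\iff Y\subseteq X^\perp\iff Y\cdot X\subseteq D.$$
So $D$ is cyclic with $X^\circ=X^\perp$, and it is dualizing because $X^{\perp\perp}=X$. ∎

## 3. The construction, and the proof of (a)

Take $M=Q=\mathcal Q(S)$ and
$$D=\{f\in Q: f^n=0\text{ for some }n\ge1\}.$$
Since $(gf)^{n+1}=g(fg)^nf$, Lemma 2 applies and gives a Girard quantale $G$. Let $\langle x,y\rangle\in G$ be the closure of $\{[x,y]\}$.

If $x\le y$, then $[x,y]^2=0$. Otherwise $[x,y]$ fixes the nonzero element $x$. So $[x,y]$ is nilpotent exactly when $x\le y$. Since $g\circ[x,y]=[g(x),y]$, we obtain the first formula:
$$\langle x,y\rangle^\perp=\{g\in Q:g(x)\le y\}.\tag{1}$$

For $X\subseteq Q$, let $\alpha(X)=\bigvee X\in Q$. By (1), $[x,y]\in X^\perp$ if and only if $\alpha(X)(x)\le y$. Thus $X^\perp$ determines $\alpha(X)$, and so $\alpha(\overline X)=\alpha(X)$. On subsets, $\alpha$ takes unions to joins and products to products. Hence $\alpha:G\to Q$ is a surjective homomorphism.

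The second formula says that, for $X\in G$ and $a=\alpha(X)$,
$$X\cdot\langle x,y\rangle=\langle a(x),y\rangle,\qquad \langle x,y\rangle\cdot X=\langle x,a_*(y)\rangle.\tag{2}$$
To prove it, compare orthogonals using (1):
$$\begin{aligned}
g\in(X\cdot\langle x,y\rangle)^\perp&\iff gf(x)\le y\ \text{ for all }f\in X\iff g(a(x))\le y,\\
g\in(\langle x,y\rangle\cdot X)^\perp&\iff fg(x)\le y\ \text{ for all }f\in X\iff g(x)\le a_*(y).
\end{aligned}$$

*Proof of (a).* By (1), $\langle1,0\rangle^\perp=\{0\}$. So $\langle1,0\rangle=\{0\}^\perp=Q$ is the top of $G$. Multiplying by it in (2) gives
$$R(G)=\{\langle s,0\rangle:s\in S\},\qquad L(G)=\{\langle1,s\rangle:s\in S\}.$$
Every $s$ occurs, because $a(1)=s$ for $a=[s,0]$ and $a_*(0)=s$ for $a=[1,s]$. Finally, (1) gives
$$\langle s,0\rangle\subseteq\langle t,0\rangle\iff s\le t,\qquad
\langle 1,s\rangle\subseteq\langle 1,t\rangle\iff t\le s.$$
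For the forward implications, test with $g=[1,t]$ and $g=[t,0]$ respectively. Thus $R(G)\cong S$ and $L(G)\cong S^{\mathrm{op}}$. ∎

## 4. The couple inside $G$: proof of (b) and (c)

Let $C\subseteq G$ be the set of all joins of elements $\langle x,y\rangle$. Let $\gamma:C\to G$ be the inclusion, and put $\phi=\alpha\gamma$. Then $\phi\langle x,y\rangle=[x,y]$. We prove the assertions for this $C$ and then identify it with $S\otimes S^{\mathrm{op}}$.

**The couple and its factorization.** Let $X\in G$ and $c\in C$. By (2), the products $X\cdot c$ and $c\cdot X$ lie in $C$ and depend on $X$ only through $\alpha(X)$. Hence $C$ is a subquantale of $G$, and the rules
$$\alpha(X)\,c=X\cdot c,\qquad c\,\alpha(X)=c\cdot X$$
make it a bimodule over the quotient $Q$ of $G$. These rules give $\phi(c_1)c_2=c_1\cdot c_2=c_1\phi(c_2)$, and applying $\alpha$ to them shows that $\phi$ is a bimodule map. So both $\gamma$ and $\phi$ are couples. The formulas in (b) for the product and the actions are instances of (2).

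The maps $\gamma$, $\alpha$ and $\phi$ are strong, since $1_G=\langle1,0\rangle\in C$ and $\alpha$ is onto. All one-sided elements of $G$ lie in $C$, so $R(C)=R(G)$ and $L(C)=L(G)$. The surjection $\alpha$ maps $R(G)=G\cdot1_G$ onto $R(Q)=Q1_Q$, and it is injective there because $[s,0]$ determines $s$. The same argument with $[1,s]$ applies to left-sided elements.

**The dualizing element.** Put $d=\bigvee_x\langle x,x\rangle$. We have $\langle x,y\rangle\subseteq D$ exactly when $x\le y$, and in that case $\langle x,y\rangle\subseteq\langle x,x\rangle$ by (1). So $d$ is the largest element of $C$ contained in $D$. Since $a\in Q$ acts on $C$ as multiplication by $\overline{\{a\}}$,
$$ac\le d\iff a\in c^\perp\iff ca\le d.$$
Thus $d$ is cyclic.

The map $c\mapsto c^\circ$ is injective, because $c^\perp=\{a:a\le c^\circ\}$. The map $a\mapsto a^\circ$ is injective, because $\langle x,y\rangle\le a^\circ$ if and only if $a(x)\le y$. Every Galois connection satisfies $a^{\circ\circ\circ}=a^\circ$ and $c^{\circ\circ\circ}=c^\circ$. Hence $a^{\circ\circ}=a$ and $c^{\circ\circ}=c$, so $d$ is dualizing.

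**The tensor product.** By definition, $S\otimes S^{\mathrm{op}}$ is universal for maps $b:S\times S\to T$, with $T$ a complete lattice, that take joins in the first variable and meets in the second to joins. By (1), $\langle-,-\rangle$ is such a map.

Given any such $b$ and any $t\in T$, put $g_t(x)=\bigwedge\{y:b(x,y)\le t\}$. Then
$$g_t(x)\le y\iff b(x,y)\le t.$$
This equivalence shows that $g_t$ preserves joins. By (1) it also gives
$$\bigvee_i b(x_i,y_i)\le t\iff g_t\in\Big(\bigvee_i\langle x_i,y_i\rangle\Big)^{\perp}.$$
So $\bigvee_i\langle x_i,y_i\rangle\mapsto\bigvee_i b(x_i,y_i)$ is well defined. It is the unique join-preserving map $C\to T$ sending each $\langle x,y\rangle$ to $b(x,y)$. Hence $C\cong S\otimes S^{\mathrm{op}}$, with $\langle x,y\rangle$ corresponding to $x\otimes y'$. This completes the proof of Theorem 1. ∎

## 5. Supplement: arbitrary Girard couples

**Theorem 3** ([2, Theorem 15]). *Every Girard couple $\phi:C\to Q$ factors as $\phi=\alpha\gamma$, where $\gamma:C\to G$ and $\alpha:G\to Q$ are homomorphisms and $G$ is a Girard quantale. The map $\gamma$ is a couple when $G$ acts through $\alpha$. If $\phi$ is strong, then $\gamma$ and $\alpha$ can be taken strong, and they then restrict to isomorphisms on right-sided and on left-sided elements.*

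*Proof.* Let $d$ be cyclic and dualizing, and put $e=d^\circ$. Each of the conditions $ec\le d$ and $ce\le d$ is equivalent to $c\le d$. Applying this to $ac$ and $ca$ gives $(ea)^\circ=a^\circ=(ae)^\circ$, so $e$ is a unit of $Q$. Then $a(ec)=ac$ and $(ce)a=ca$ for all $a\in Q$, so $ec=c=ce$.

Let $M$ be the disjoint union $Q\sqcup C$, with the given products and actions as multiplication. Let $p:M\to Q$ be the identity on $Q$ and $\phi$ on $C$. By the couple axioms, $p$ is multiplicative, and $mc=p(m)c$ and $cm=cp(m)$ for $m\in M$, $c\in C$. The bimodule laws therefore make $M$ a monoid. Apply Lemma 2 to $M$ with
$$D=Q\sqcup\{c\in C:c\le d\}$$
to obtain $G$. Put $\gamma(c)=\overline{\{c\}}$ and $\alpha(X)=\bigvee p(X)$.

Since $mc\in D$ exactly when $p(m)c\le d$, we have, for $X\subseteq M$ and $Y\subseteq C$,
$$X^\perp\cap C=\{c:c\le\alpha(X)^\circ\},\qquad Y^\perp=\{\textstyle\bigvee Y\}^\perp .$$
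Hence $\alpha(\overline X)=\alpha(X)$ and $\overline Y=\gamma(\bigvee Y)$. It follows that $\alpha$ and $\gamma$ are homomorphisms with $\alpha\gamma=\phi$, and that
$$X\cdot\gamma(c)=\gamma(\alpha(X)c),\qquad \gamma(c)\cdot X=\gamma(c\,\alpha(X)).$$
Since $\gamma(c)$ acts on $C$ as $\phi(c)$ does, $\gamma$ is a couple. The map $\alpha$ is onto, so it is strong and preserves the unit.

Now let $\phi$ be strong, and let $m\in\{1_C\}^\perp$. Then $mC\subseteq D$. Also $mQ\subseteq D$: this is clear if $m\in Q$, and it follows from $m1_Q=m1_C\le d$ if $m\in C$. Thus $\{1_C\}^\perp=M^\perp$, so $\gamma(1_C)=M$ and $\gamma$ is strong.

The last assertion follows as in [2]. Let $\psi:C\to P$ be either $\phi$ or $\gamma$. The maps $s\mapsto\psi(s)$ and $r\mapsto r1_C$ preserve order and right-sidedness. They are mutually inverse between $R(C)$ and $R(P)$, because
$$\psi(r1_C)=r1_P=r,\qquad \psi(s)1_C=s1_C=s1_P=s.$$
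So $\phi$ and $\gamma$, and therefore $\alpha$, restrict to isomorphisms on right-sided elements. The left-sided case is symmetric. ∎
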